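# Lateral superlattices with small-angle impurity scattering: Exact clean-limit magnetoresistance and the separatrix contribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetoresistivity of a two-dimensional electron gas with a one-dimensional modulation is derived from a minimum principle for the Boltzmann equation. For small-angle scattering, the two leading terms at large transport time are found in closed form for arbitrary strength and shape of the modulation. The first is also a lower bound at every mobility and for every scattering cross-section. For a weak sinusoidal modulation of strength $\eta$ and wave vector $q$, and mean free path $l$, it gives the exact coefficient of the known $\eta^{7/2}(ql)^2$ law. The second is a new contribution proportional to $\eta^{11/4}(ql)^{3/2}$. It is as large as the first for typical experimental parameters.

## I. INTRODUCTION

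A one-dimensional periodic potential changes the magnetoresistivity $\rho_{xx}(B)$ of a two-dimensional electron gas in two ways [1]. At intermediate fields it produces commensurability oscillations, which were calculated to second order in the modulation for isotropic [2] and for small-angle [3] scattering. At lower fields it produces a positive magnetoresistance. Beton *et al.* [4] traced this effect to channeled orbits, which are inaccessible to perturbation theory. Menne and Gerhardts [5] obtained both effects by solving the Boltzmann equation numerically.

The analytical theory of the low-field effect in smooth disorder is due to Mirlin, Tsitsishvili, and Wölfle [6]. For $V=\eta E_F\cos qx$, with $\eta\ll1$ and $\Lambda\equiv\eta^{3/2}ql\gg1$, they found

$$\frac{\Delta\rho_{xx}}{\rho_0}=\frac{\sqrt2}{\pi^2}\,\eta^{7/2}(ql)^2F_{\rm ch}(\beta)+\frac{\eta^2ql}{2\pi}F_{\rm nc}(\beta).\tag{1}$$

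Here $\rho_0$ is the Drude resistivity, $R_c$ is the cyclotron radius, and $\beta=2/\eta qR_c$ is the field in units of the value at which channels disappear. The two terms come from channeled and from drifting orbits, treated separately. The channel is approximated by a parabolic well with an absorbing boundary. To our knowledge Eq. (1) remains the best analytical result in this regime (see the review [7]). The later work of Endo and Iye [8] concerns modulations so weak that one collision ejects an electron from a channel.

Here we remove these approximations, as well as the restriction to a weak sinusoidal potential. We first obtain a lower bound on $\rho_{xx}$ that involves no small parameter, Eq. (6). We then show that the bound is attained in the clean limit and find the next term, Eq. (15). In the regime of Ref. [6] the result is Eq. (18). It corrects the first term of Eq. (1) and contains a contribution, absent from Eq. (1), that exceeds the second term by a factor of order $\Lambda^{1/2}$.

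The methods have antecedents in other fields. Averaging a weak diffusion over orbits goes back to Kramers and to Freidlin and Wentzell [9]. Variational principles were applied to separatrix layers in advection-diffusion by Fannjiang and Papanicolaou [10]. Wiener-Hopf solutions for such layers are known in neoclassical transport [11] and in the Kramers problem [12]. The constant $\zeta(1/2)$ and the three-factor kernel found below both have counterparts in Ref. [12].

## II. MAGNETOTRANSPORT IN THE CLEAN LIMIT

### A. Generalities

Let $V(x)<E_F$ be smooth, with zero mean and period $a=2\pi/q$. In units of $v_F$, the speed at the Fermi level is $v(x)=(1-V/E_F)^{1/2}$. We write the velocity components as $v_x=s=v\sin\phi$ and $v_y=w=v\cos\phi$. With $\tau$ the transport time, we put $l=v_F\tau$ and $b=\omega_c\tau=l/R_c$. An overbar denotes the average over a period, and $\langle\dots\rangle$ the average over $x$ and $\phi$.

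The linearized Boltzmann equation reads [2,3,5]

$$(\hat C-\hat A)\chi=s,\qquad \hat A=l\,(s\,\partial_x+v'\cos\phi\,\partial_\phi)-b\,\partial_\phi .\tag{2}$$

The operator $\hat A$ is antisymmetric. For an even scattering rate $W(\theta)\ge0$, the collision operator $\hat C$ multiplies $e^{in\phi}$ by $\gamma_n=\tau\int W(\theta)(1-\cos n\theta)\,d\theta$. Here $\gamma_1=1$, and $\gamma_n\le n^2$ because $1-\cos n\theta\le n^2(1-\cos\theta)$. Small-angle scattering corresponds to $\hat C=-\partial_\phi^2$, which is the model of Ref. [6].

The conductivity tensor in units of $1/\rho_0$ is $d_{ik}=2\langle v_i(\hat C-\hat A)^{-1}v_k\rangle$. The identities $(\hat C\mp\hat A)w=w\mp bs$ give $d_{xy}=-d_{yx}=b\,d_{xx}$ and $d_{yy}=1-b^2d_{xx}$. Hence only $\rho_{xx}$ is affected by the modulation [2,5], and

$$\frac{\rho_{xx}}{\rho_0}+b^2=\frac1{2j},\qquad j=\langle s\chi\rangle=\langle\chi\hat C\chi\rangle .\tag{3}$$

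For $0\le\phi\le\pi$ we use the variables $(x,w)$, which fill the strip $|w|\le v(x)$. There $|d\phi|=dw/s$ and

$$\partial_\phi=-s\,\partial_w,\qquad \hat A=bs\,\mathcal D,\qquad \mathcal D=\partial_w+R_c\partial_x .\tag{4}$$

We abbreviate $a^{-1}\int_0^adx\int dw$ by $\iint$.

Orbits are segments of the straight lines $x-R_cw=X$, and their turning points lie on the edges of the strip. For each $X$, exactly one segment joins the two edges. This is the drifting orbit. Any other segment has both ends on the same edge and is channeled. The results will be expressed through

$$S(X)=\frac2\pi\int_{\rm drifting}dw\,\big[v^2(X+R_cw)-w^2\big]^{1/2}.\tag{5}$$

This is the area enclosed by the drifting orbit in velocity space, divided by the area of the unperturbed Fermi circle.

### B. Lower bound for arbitrary scattering

For every $B>0$, every $\tau$, and every cross-section,

$$\frac{\rho_{xx}}{\rho_0}\ \ge\ \overline{v^{-2}}+(\omega_c\tau)^2\Big(\overline{S^{-1}}-1\Big).\tag{6}$$

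To prove this, split $\chi$ into parts odd and even in $\phi$, so that $j=\langle\chi_o\hat C\chi_o\rangle+\langle\chi_e\hat C\chi_e\rangle$. By the Schwarz inequality, each term is at least $\langle g\hat C\chi\rangle^2/\langle g\hat Cg\rangle$ for any $g$ of the corresponding parity.

For the odd part take $g=s/v^2$. By the continuity equation, the angular average of $s\chi$ equals $j$ at every $x$. The odd term is therefore at least $2j^2\,\overline{v^{-2}}$.

For the even part, note that the drifting orbits fill the region $X_-(x)<X<X_+(x)$, where

$$X_-=\max_{x'\le x}[x'-R_cv(x')],\qquad X_+=\min_{x'\ge x}[x'+R_cv(x')].$$

The Lipschitz function $X_*=\min\{\max\{X,X_-\},X_+\}$ equals $X$ in this region and is locally constant in the channels. Take

$$g=\frac{x-\Gamma(X_*)}{R_c},\qquad \Gamma'(X)=\frac{S^{-1}(X)}{\overline{S^{-1}}}.$$

This $g$ is periodic and obeys $\hat Ag=bs$, so Eq. (2) gives $\langle g\hat C\chi\rangle=-bj$. Moreover,

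$$\langle g\hat Cg\rangle\le\langle(\partial_\phi g)^2\rangle=\tfrac12\overline{S\,\Gamma'^2}=1\big/\big(2\,\overline{S^{-1}}\big).$$

The even term is thus at least $2j^2b^2\,\overline{S^{-1}}$. Adding the two estimates and using Eq. (3) proves Eq. (6).

### C. Minimum principle

From now on $\hat C=-\partial_\phi^2$. The solution $\chi$ is then smooth by Hörmander's theorem [13], since $\partial_\phi$ and its repeated commutators with $\hat A$ span both directions.

Call $\Psi(x,w)$ admissible if it is periodic in $x$, continuously differentiable, and equal to $\pm\pi/4$ with zero gradient on the edges $w=\pm v(x)$. We claim that

$$\frac{\rho_{xx}}{\rho_0}+b^2=\frac2\pi\min_\Psi\mathcal E[\Psi],\qquad \mathcal E[\Psi]=\iint\Big[\frac{b^2(\mathcal D\Psi)^2}{s}+s\,(\partial_w^2\Psi)^2\Big].\tag{7}$$

The odd and even parts of Eq. (2) are

$$-\partial_w(s\,\partial_w\chi_o)-b\,\mathcal D\chi_e=1,\qquad \partial_w(s\,\partial_w\chi_e)+b\,\mathcal D\chi_o=0 .\tag{8}$$

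Both $\chi_o$ and $s\,\partial_w\chi_e$ vanish on the edges. With $\Psi_*=\int_{-v}^w\chi_o\,dw'$, the second equation integrates to $s\,\partial_w\chi_e=-b\,\mathcal D\Psi_*$. Hence $\Psi_*$ has zero gradient on both edges, and it increases by $\pi j$ across the strip.

Multiply the first equation by $\partial_w\Psi$ and integrate. The Jacobian $\partial_w\Psi\,\mathcal D\chi_e-\partial_w\chi_e\,\mathcal D\Psi$ integrates to zero, because $\Psi$ is constant on the edges. We obtain $\mathcal E[\Psi_*,\Psi]=\pi/2$, where $\mathcal E[\cdot,\cdot]$ is the associated bilinear form. In the same way, $\mathcal E[\Psi_*]=\pi j$. The Schwarz inequality gives $\mathcal E[\Psi]\ge\pi/4j$, with equality for $\Psi=\Psi_*/2j-\pi/4$. This proves Eq. (7).

The first term of $\mathcal E$ can be minimized orbit by orbit. The minimizer $\Psi_0$ equals $\pm\pi/4$ in the channels, while on drifting orbits

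$$\mathcal D\Psi_0=s/S(X).\tag{9}$$

We now complete the square in both terms of $\mathcal E$. We use that $\Psi-\Psi_0$ vanishes at both ends of each orbit, and that $\iint w^2/s=-\iint w\,\partial_w^2\Psi=\pi/2$. The result is the exact representation

$$\frac{\Delta\rho_{xx}}{\rho_0}=b^2\Big(\overline{S^{-1}}-1\Big)+\mathcal R,\tag{10}$$

$$\mathcal R=\frac2\pi\min_\Psi\iint\Big\{\frac{b^2[\mathcal D(\Psi-\Psi_0)]^2}{s}+s\,(\partial_w^2\Psi-\partial_ws)^2\Big\},\tag{11}$$

where $\Delta\rho_{xx}=\rho_{xx}-\rho_0$.

If all orbits meet the edges transversally, $\Psi_0$ is admissible with finite $\mathcal E$, and $\mathcal R$ stays bounded as $\tau\to\infty$. Two known results follow as checks:

- At fixed $B$ and small $\eta$, we have $S\simeq1-\eta J_0(qR_c)\cos qX$. The first term of Eq. (10) becomes $\frac12\eta^2b^2J_0^2(qR_c)$, the large-$\tau$ limit found in Ref. [3].
- For $R_c\to0$ we have $S=v^2$, and the right side of Eq. (6) is the local result of Ref. [5].

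### D. Contribution of the separatrix

A separatrix is a line $X=X_s$ on which the drifting orbit touches an edge tangentially. On one side of it the drifting orbit has area $S_-$ and adjoins a channel. On the other side the two have merged into an orbit of area $S_+=S_-+S_c$. We assume the generic situation in which the tangency is quadratic and both ends of the merged orbit are transversal.

The function $\Psi_0$ jumps across the separatrix, and the cost of smoothing this jump dominates $\mathcal R$. Take the tangency on the upper edge and define

$$\sigma(x)=\frac{2}{\pi S_c}\int \frac{s\,|dx|}{R_c},\qquad \xi=\frac{X-X_s}{R_c\,\delta},\qquad \delta=\Big(\frac{\pi S_c}{2b}\Big)^{1/2}.\tag{12}$$

The integral runs along the separatrix from the far end of the channel. The tangency is at $\sigma=1$, and the opposite edge is at $\sigma=1+r$, where $r=S_-/S_c$.

Let $\Psi^-(\sigma)$ be the limit of $\Psi_0$ from the channel side, $\xi<0$, and write

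$$\Psi=\Psi^-(\sigma)-\frac{\pi}{2(1+r)}\,\Theta(\sigma,\xi).$$

For $\delta\to0$, the function $\Psi_0$ corresponds to $\Theta=H(\xi)T(\sigma)$. Here $H$ is the unit step and $T=\min\{\sigma,\,1-(\sigma-1)/r\}$. The layer contributes $(R_c/a)\,b^2\delta\,(S_c/S_+^2)\,K_r$ to Eq. (11), where

$$K_r[\Theta]=\int d\xi\int_0^{1+r}d\sigma\,\Big\{[\partial_\sigma(\Theta-HT)]^2+(\partial_\xi^2\Theta)^2\Big\}.\tag{13}$$

The function $\Theta$ must vanish at the turning points. These are the lines $\sigma=0$ and $\sigma=1+r$, and the half-line $\sigma=1$, $\xi<0$.

Appendix A shows that

$$\min K_r=\sqrt{2/\pi}\;|\zeta(\tfrac12)|\,(1+r^{-1})\big(1+\sqrt r-\sqrt{1+r}\,\big),\tag{14}$$

with $\zeta(\frac12)\simeq-1.4604$. Appendix B shows, by estimates from above and below, that the layers give all of $\mathcal R$ to leading order. Consequently, for $\tau\to\infty$ at fixed $V$ and $B$,

$$\begin{aligned}\frac{\Delta\rho_{xx}}{\rho_0}={}&b^2\Big(\overline{S^{-1}}-1\Big)\\&+|\zeta(\tfrac12)|\,b^{3/2}\frac{R_c}{a}\sum\Big(\frac1{S_-}-\frac1{S_+}\Big)\Big(\sqrt{S_c}+\sqrt{S_-}-\sqrt{S_+}\Big)+o(b^{3/2}).\end{aligned}\tag{15}$$

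The sum runs over the separatrices in one period, on both edges.

The second term has a simple origin. An electron can leave a channel only when it arrives at the barrier, once per period. Between arrivals its energy of transverse motion may exceed the barrier and drop back again. An absorbing boundary at the separatrix therefore underestimates the trapping time.

### E. Weak modulation

Let $V=\eta E_F\cos qx$, with $0<\beta<1$ fixed. Near an edge, $s^2$ equals $\eta[{\rm const}-U(u)]+O(\eta^2)$ along an orbit, where $u=qx$ and $U=\cos u+\beta u$. The channel extends from $u_m=\arcsin\beta$ to the next root $u_c>u_m$ of $U(u)=U(u_m)$. Define

$$I_n(\beta)=\int_{u_m}^{u_c}du\,[U(u_m)-U(u)]^{n/2}.\tag{16}$$

The integral $I_3$ also occurs in Ref. [8], in a relaxation-time estimate of $\sigma_{xx}$.

Appendix C shows that $S=1+O(\eta^{3/2})$ uniformly in $X$. It follows that $\overline{S^{-1}}-1=1-\overline S+O(\eta^3)$. Since $(2/\pi)\iint s=1$, the quantity $1-\overline S$ is the part of this integral that lies in the channels. Thus

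$$1-\overline S=\frac{2I_3}{3\pi^2}\,\eta^{3/2},\qquad S_c=\frac{\beta I_1}{\pi}\,\eta^{3/2},\tag{17}$$

with relative errors $O(\eta)$. There are two separatrices per period, and $b=\eta\beta ql/2$. Equation (15) becomes

$$\frac{\Delta\rho_{xx}}{\rho_0}=\eta^{7/2}(ql)^2\,[F_0(\beta)+O(\eta)]+\eta^{11/4}(ql)^{3/2}\,[F_1(\beta)+o(1)],\tag{18}$$

$$F_0=\frac{\beta^2I_3}{6\pi^2},\qquad F_1=\frac{|\zeta(\frac12)|}{\sqrt2\,\pi^{5/2}}\,\beta^2I_1^{3/2}.\tag{19}$$

Equation (15) was obtained at fixed $\eta$, where the commensurability oscillations are undamped. Appendix C proves that Eq. (18) holds for $\eta\to0$ and $\Lambda\to\infty$ *at any relative rate*. This includes the regime of damped oscillations considered in Ref. [6]. By Eq. (6), the first term of Eq. (18) is in addition a lower bound for every $\Lambda$ and every cross-section.

The ratio of $F_0$ to the corresponding coefficient in Eq. (1) is $4I_3/(3I_1\Delta U)$, where $\Delta U$ is the depth of the well. It tends to $8/9$ for $\beta\to0$. For $\beta\to1$, where the well is cubic, it tends to $72/77$.

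The new term is a much larger change. The two terms of Eq. (18) are equal at

$$\Lambda_*=\frac{18}{\pi}\,\zeta^2(\tfrac12)\,\frac{I_1^3}{I_3^2}.\tag{20}$$

For $\beta\to0$ we have $I_1=4\sqrt2$ and $I_3=16\sqrt2/3$, so $\Lambda_*\simeq39$. At $\beta=0.4$, elementary quadrature gives $I_1\simeq2.435$ and $I_3\simeq1.54$, so $\Lambda_*\simeq74$. For $\beta\to1$, $\Lambda_*\propto(1-\beta)^{-7/4}$. This agrees with the width $\Lambda^{-4/7}$ estimated in Ref. [6] for the smearing at $\beta=1$.

### F. Crossover to zero magnetic field

The crossover from $B=0$, which was estimated in order of magnitude in Ref. [6], also follows from Eq. (7). Let $l/a\to\infty$ at fixed $b$ and fixed nonconstant $V$. Put $w_0=\min v$, and for $|w|\le w_0$ let $\bar s(w)$ be the average of $s$ over $x$. Then

$$\min\mathcal E\to\min_n\int_{-w_0}^{w_0}dw\,\Big(\frac{b^2n^2}{\bar s}+\bar s\,n'^2\Big),\qquad n(\pm w_0)=0,\quad\int n\,dw=\frac\pi2 .\tag{21}$$

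For the upper estimate, take a smooth $n$ that vanishes near $\pm w_0$ and insert

$$\Psi=-\frac\pi4+\int_{-w_0}^w n\,dw'+\frac bl\,n(w)\int_0^x\Big(\frac s{\bar s}-1\Big)dx'.$$

For the lower estimate, note that $(\partial_w\Psi)^2\le\pi\int s(\partial_w^2\Psi)^2dw$ and $b\mathcal D=b\partial_w+l\partial_x$. Bounded $\mathcal E$ therefore forces $\partial_x\Psi\to0$ in mean square. A weak limit of minimizers depends on $w$ only. The edge conditions make it constant for $|w|\ge w_0$, and its derivative $n$ is continuous at $\pm w_0$. The inequality $\overline{(\mathcal D\Psi)^2/s}\ge(\overline{\partial_w\Psi})^2/\bar s$ and lower semicontinuity complete the argument.

In the variable $t(w)=\int_0^wdw'/\bar s$, the problem (21) has constant coefficients. Its solution gives

$$\frac{\rho_{xx}}{\rho_0}=\frac\pi2\left[\int_{-w_0}^{w_0}\!dw\int_{-w_0}^{w_0}\!dw'\,\frac{\sinh b(t_0+t_<)\,\sinh b(t_0-t_>)}{b\sinh2bt_0}\right]^{-1}-b^2 .\tag{22}$$

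Here $t_0=t(w_0)$, and $t_<$ and $t_>$ are the smaller and the larger of $t(w)$ and $t(w')$.

At $b=0$ this reduces to $\rho_0/\rho_{xx}=(2/\pi)\int w^2dw/\bar s$, which solves the zero-field problem posed in the Appendix of Ref. [6]. For large $b$ it joins the first term of Eq. (15), with $S$ replaced by its low-field limit $(2/\pi)\int\bar s\,dw$.

### G. Conditions of applicability

The bound (6) requires only the classical Boltzmann equation with a position-independent scattering rate. Equations (15), (18), and (22) have been derived for the angular diffusion model.

For that model to describe a sample, the angle $(\tau_s/\tau)^{1/2}$ of a single collision should be small on the relevant scale. Here $\tau_s$ is the total relaxation time. For the first term of Eq. (18) the scale is the channel width $\eta^{1/2}$, which gives the condition $\eta\gg\tau_s/\tau$ of Ref. [6]. For the second term it is the layer width $(\eta/\Lambda)^{1/2}$. This stronger condition means many collisions per period of the channeled motion. We have not calculated $F_1$ for the case in which it fails.

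We have also not determined the next term of Eq. (18). The drifting-orbit term of Eq. (1) lies within our remainder, and corrections to the layer problem may be of the same order.

## III. SUMMARY

We have expressed the clean-limit magnetoresistivity of a lateral superlattice through the areas $S(X)$ of the drifting orbits. The mean of $1/S$ fixes the term of order $(\omega_c\tau)^2$, and the jumps of $S$ fix the term of order $(\omega_c\tau)^{3/2}$. No elastic scattering with the same transport time can bring the magnetoresistivity below the first term.

For weak modulation, the $\eta^{7/2}$ law is confirmed as the limiting behavior, with the exact coefficient $F_0$. The limit is approached slowly, with relative correction $(\Lambda_*/\Lambda)^{1/2}$. At $\beta=0.4$ this correction falls to 10% only at $\Lambda\simeq7\times10^3$.

As an illustration, take the values $\eta=0.157$, $\Lambda=62$, and $\beta=0.4$ assigned in Ref. [6] to the experiment of Ref. [14]. The channel term of Eq. (1) is then 6.8, whereas the two terms of Eq. (18) are 6.3 and 6.9. We do not offer their sum as a fit. At this $\Lambda$ higher terms need not be small, and for $\tau/\tau_s\sim50$ there is only about one collision per period. The numbers do show that the $\eta^{7/2}$ term alone is not a controlled approximation for such samples.

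## APPENDIX A: SOLUTION OF THE LAYER PROBLEM

Let $\theta(\xi)=\Theta(1,\xi)$. It vanishes for $\xi<0$ and tends to 1 at $+\infty$. We use Fourier transforms with kernel $e^{ik\xi}$. At given $\theta$, the functional (13) is minimized by

$$\hat\Theta=\hat\theta\,\frac{\sinh k^2\sigma}{\sinh k^2}\quad(\sigma\le1),\qquad \hat\Theta=\hat\theta\,\frac{\sinh k^2(1+r-\sigma)}{\sinh k^2r}\quad(\sigma\ge1).\tag{A1}$$

For $r=\infty$ the second expression is $\hat\theta\,e^{-k^2(\sigma-1)}$.

Let $f(k)$ be the transform of $\theta'$, so that $f(0)=1$. Substitution gives

$$K_r=(1+r^{-1})\int\frac{dk}{2\pi k^2}\big[1-2\,{\rm Re}f+M|f|^2\big],\tag{A2}$$

$$M=\frac{k^2(\coth k^2+\coth rk^2)}{1+r^{-1}}=\frac{m(k^2)\,m(rk^2)}{m\big((1+r)k^2\big)},\qquad m(t)=\frac{2t}{1-e^{-2t}} .$$

For $r=\infty$, $M=m(k^2)$. The expression (A2) is finite precisely when $\theta-H$ and $\theta'$ are square integrable, and it is continuous in the corresponding norm. Functions $\theta$ with $\theta'$ smooth and compactly supported in $\xi>0$ are dense in this class. We call them regular.

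The kernel $M$ is positive on the real axis, analytic near it, and grows as $k^2$. It therefore factorizes as $M=|M_+|^2$. Here $M_+$ is analytic and nonzero in the closed upper half-plane, with $M_+(0)=1$ and $|M_+|\asymp1+|k|$. The bracket in Eq. (A2) equals

$$|1-M_+f|^2+2\,{\rm Re}\,[(M_+-1)f].$$

Suppose that $F$ is analytic in the closed upper half-plane and grows at most logarithmically, with $F(0)=0$ and $F(-k)=F(k)^*$ for real $k$. Closing the contour gives $\int dk\,{\rm Re}F/\pi k^2=iF'(0)$. For regular $\theta$ this applies both to $(M_+-1)f$ and to $\ln M_+$, and the two have the same derivative at zero. Hence

$$\frac{K_r}{1+r^{-1}}=\int\frac{dk}{2\pi k^2}\ln M+\int\frac{dk}{2\pi k^2}\,|1-M_+f|^2 .\tag{A3}$$

By continuity this holds for all $\theta$ with finite $K_r$. The last term vanishes for $f=1/M_+$. This choice is allowed, since the corresponding $\theta$ vanishes for $\xi<0$ by the Paley-Wiener theorem.

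Finally, an integration by parts gives

$$\int\frac{dk}{2\pi k^2}\ln m(rk^2)=\frac{\sqrt{2r}}{\pi}\int_0^\infty\frac{dt}{\sqrt t}\Big(\frac1t-\frac1{e^t-1}\Big)=-\sqrt{\frac{2r}\pi}\;\zeta(\tfrac12).$$

Applying this to the three factors of $M$ yields Eq. (14).

## APPENDIX B: REDUCTION TO THE LAYER PROBLEM

**Upper estimate.** We first need the behavior of $\Psi_0$ near the separatrix. Put $\alpha=(X-X_s)/R_c$. Near the tangency, $v-w=\alpha+x_1^2$ in a suitable smooth coordinate $x_1(x)$. The derivative of $\int s\,dx$ with respect to $\alpha$ is thus an integral of $(\alpha+x_1^2)^{-1/2}$ with a smooth weight. This gives

$$\partial_\alpha\Psi_0=O(\ln|\alpha|),\qquad\partial_\alpha^2\Psi_0=O\big(|\alpha|^{-1}+|\alpha|^{-1/2}s^{-1}\big),\tag{B1}$$

and hence $\int s\,(\partial_\alpha^2\Psi_0)^2dx=O(\alpha^{-2})$.

Take a regular $\theta$ and its extension (A1). The difference $\Theta-HT$ decays rapidly in $|\xi|$. We introduce two cutoffs:

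- $\nu(\xi)$ is smooth, equal to 1 for $|\xi|<L$ and to 0 for $|\xi|>L+1$.
- $\sigma_\kappa(\sigma)$ is smooth and nondecreasing, with slope at most 3. It equals $0$, $1$, and $1+r$ within a distance $\kappa$ of these points, and it equals $\sigma$ beyond a distance $2\kappa$. As a function of $x$, it is continued as a constant past the ends of the separatrix.

The trial function is

$$\Psi=(1-\nu)\Psi_0+\nu\Big[\Psi^-(\sigma_\kappa)-\frac{\pi}{2(1+r)}\Theta(\sigma_\kappa,\xi)\Big].\tag{B2}$$

For small $\delta$, all turning points in the layer lie where the bracket is locally $\pm\pi/4$. Thus $\Psi$ is admissible.

We now insert it in Eq. (11). By Eq. (B1), the region $|\xi|>L+1$ contributes $O(1/\delta)=O(b^{1/2})$. For the same reason, the $\xi$ derivatives of $\Psi_0$ are negligible for $L<|\xi|<L+1$. The term $\partial_ws$ has bounded norm and is negligible as well.

Where $\sigma_\kappa'\ne0$, the function $s$ converges uniformly to its positive value on the separatrix, so the integrand converges. The neighborhoods of the three points contribute $O(\kappa L)$ to $K_r$. We let $b\to\infty$, then $\kappa\to0$, then $L\to\infty$, and obtain $K_r[\Theta]$. This can be made arbitrarily close to the minimum (14).

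**Lower estimate.** Take the true minimizer of Eq. (11), for which we now know that $\mathcal R=O(b^{3/2})$. The integrand is nonnegative, so we may keep only a compact part of the layer on which $\sigma\ne0,1,1+r$. There the coefficients converge uniformly to those of Eq. (13). Hence $\partial_\sigma\Theta$ and $\partial_\xi^2\Theta$ are bounded in $L^2$.

Along any piece of an orbit, the squared change of $\Psi-\Psi_0$ is at most

$$\int s\,dw\,\int[\mathcal D(\Psi-\Psi_0)]^2\frac{dw}s .$$

After integration over a bounded range of $\xi$, the squared change between $\sigma$ and $\sigma'$ is at most $C(|\sigma-\sigma'|+o(1))$. Since $\Psi-\Psi_0$ vanishes at the turning points, $\Theta$ is bounded in $L^2$ as well. The same inequality shows that every weak limit is continuous across $\sigma=1$ and obeys the boundary conditions of Eq. (13).

Weak lower semicontinuity, followed by enlarging the compact set, bounds the layer contribution from below by $\min K_r$. This completes the proof of Eq. (15).

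## APPENDIX C: UNIFORMITY FOR WEAK MODULATION

We use trial functions that are odd under $(x,w)\to(-x,-w)$ and consider $w\ge0$. Put

$$z=\frac{2(1-w)}\eta,\qquad h=\beta q(X-X_s),\qquad s=\eta^{1/2}p,\qquad\Psi=\frac\pi4-\frac{\eta^{1/2}}{qR_c}\,\psi .$$

Then $h=z+\beta u-{\rm const}$ and $p^2=z-\eta z^2/4-\cos u$. In particular, $p\asymp z^{1/2}$ for $z\ge3$. On drifting orbits let $\psi_1=\int p\,|du|$, taken from the upper end. In the channels let $\psi_1=0$.

**Bulk solution.** Let $\Psi_b$ solve $\mathcal D\Psi_b=s$ on the drifting orbits, with $\Psi_b(x,0)=R_c^{-1}\int_0^x(s-\bar s)\,dx'$. The function $N=\partial_w^2\Psi_b-\bar s'$ vanishes at $w=0$ and obeys $\mathcal DN=\partial_w^2(s-\bar s)$. For $z\ge3$ we have $|\partial_w^n(s-\bar s)|\le C\eta(1-w^2)^{-n-1/2}$ with $n=1,2$. Integration along the orbit gives

$$|\partial_w^2\Psi_b-\partial_ws|\le C\eta\,(1-w^2)^{-3/2}.\tag{C1}$$

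On the line $z=3$ we therefore have

$$\overline{\Psi_b}=\int_0^w\bar s\,dw'=\frac\pi4+O(\eta^{3/2}),\qquad R_c^2\partial_x^2\Psi_b=R_c\partial_xs+\partial_w^2\Psi_b-\partial_ws=O(\eta^{-1/2}).$$

Thus the rescaled function $\psi_b$ and its first two derivatives along this line are bounded.

The difference $c(h)=\psi_1-\psi_b$ is constant along drifting orbits, so it can be evaluated at $z=3$. It is bounded and periodic, and it jumps by $I_1+O(\eta)$ at $h=0$. Apart from the jump, its derivative has at most a logarithmic singularity. Its Fourier coefficients are therefore $O(1/|n|)$, uniformly in $\eta$.

Boundedness of $c$ means that $\Psi_b=\pm\pi/4+O(\eta^{3/2})$ at the ends of every drifting orbit. Hence $S=1+O(\eta^{3/2})$, as used in Sec. II E.

**Lower estimate.** For bounded $z$ the geometry has a smooth limit as $\eta\to0$, and $S\to1$ uniformly. The lower estimate of Appendix B applies to each edge separately, with $r=\infty$. It gives $\mathcal R\ge\eta^{1/2}\Lambda^{3/2}[F_1-o(1)]$.

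**Upper estimate.** With $\psi_1$ in place of the rescaled $\Psi_0$, the functional in Eq. (11) is

$$\frac{\beta^2\eta^{1/2}\Lambda^2}{4\pi^2}\int_0^{2\pi\beta}\!dh\int du\,\Big\{\frac{[\partial_u(\psi-\psi_1)]^2}{p}+\frac{16}{\Lambda^2}\,p\,\Big(\partial_h^2\psi-\frac{\partial_hp}{\beta}\Big)^2\Big\}.\tag{C2}$$

All errors below refer to the double integral. Because $S-1=O(\eta^{3/2})$, the replacement of $\Psi_0$ has squared norm $O(\eta^{3/2})$ in the first term. By the inequality $(A+B)^2\le(1+\eta^{1/2})A^2+(1+\eta^{-1/2})B^2$, it costs a factor $1+o(1)$ and an additive $O(\eta)$.

The layer has width $\delta_1=2(I_1/\Lambda)^{1/2}$ in $h$. It remains to construct a trial function for which the integral is $I_1\delta_1[\min K_\infty+o(1)]+O(\eta)$.

For $z<4$ we use the analogue of Eq. (B2),

$$\psi=(1-\nu)\psi_1+\nu I_1\big[\max(\sigma_\kappa-1,0)+\Theta(\sigma_\kappa,h/\delta_1)\big].$$

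For $z>3$ we use

$$\psi=\psi_b+\mu(w)\,(P_z*c)(h),\qquad P_z(h)=\partial_h\Theta(\sigma_z,h/\delta_1).\tag{C3}$$

Here $*$ denotes convolution, and $\sigma_z$ is the value of $\sigma$ at depth $z$ on the limiting ($\eta=0$) separatrix. The smooth function $\mu$ vanishes near $w=0$ and equals 1 for $w>1/2$.

In any fixed range $3<z<Z$, the jump of $c$ reproduces $\psi-\psi_1=I_1(\Theta-H)$ to leading order. The continuous part of $c$ has a square-integrable derivative, so its squared norm in Eq. (C2) is $O(\delta_1^2)$. The two expressions can thus be joined by a smooth partition of unity in $3<z<4$. The cost of joining, divided by $\delta_1$, vanishes in the limits taken in Appendix B.

For $z>Z$, Eq. (A1) shows that $P_z$ damps the $n$th harmonic of $c$ by $\exp(-n^2\lambda^2/\beta^2)$. Here

$$\lambda=\delta_1(\sigma_z-1)^{1/2}\asymp\delta_1z^{3/4},\qquad \lambda'=O(\lambda/z),\qquad\lambda''=O(\lambda/z^2).$$

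Parseval's formula then gives

$$\int dh\,|\partial_u(P_z*c)|^2\le\frac{C\lambda}{z^2},\qquad\int dh\,|\partial_h^2(P_z*c)|^2\le\frac C{\lambda^3},$$

where the derivatives are taken in the variables $(u,h)$ and the integrals at fixed $z$. This region therefore contributes at most

$$C\int_Z^\infty dz\,\big(\lambda z^{-5/2}+\Lambda^{-2}z^{1/2}\lambda^{-3}\big)=O(\delta_1Z^{-3/4}).$$

Derivatives of $\mu$ add $O(\eta^{3/2})+o(\delta_1)$. By Eq. (C1), $\psi_b$ adds $O(\Lambda^{-2})=o(\delta_1)$. Taking $Z\to\infty$ and optimizing over $\theta$ gives the required estimate. No relation between $\eta$ and $\Lambda$ has been used, so Eq. (18) follows.
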